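\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Entp}{\mathrm{Entp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lm}{\mathsf{l}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Product entropy of nonlinear automorphisms of noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

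\begin{abstract}
We compute Kerr's product entropy for every smooth automorphism of every
noncommutative torus. It is the topological entropy on the spectrum of the
centre plus the logarithmic Mahler measure of a real matrix, and there is a
corresponding formula for each invariant tracial state. For rotation algebras
regularity $C^r$ with any $r>1$ suffices, while the tracial formula can fail
for bi-Lipschitz automorphisms. We also show that product entropy is invariant
under Lipschitz inner perturbations, which solves a problem of Kerr.
\end{abstract}

\maketitle

\section{Introduction}

Product entropy was defined by Kerr \cite{Kerr} as a dynamical invariant for
$C^*$-algebras carrying a metric in the sense of Rieffel \cite{Rie}. It
measures the growth of the approximate linear dimension of the sets
$\Omega\cdot\alpha(\Omega)\cdots\alpha^{n-1}(\Omega)$, either in norm
($\Entp_L$) or in the Hilbert space of an invariant state $\sigma$
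($\Entp_{L,\sigma}$). For a real square matrix $T$ with eigenvalues
$\lambda_i$ put
$$ h(T)=\sum_i\log\max(1,|\lambda_i|). $$
The main theorem of \cite{Kerr} concerns the affine automorphisms
$\alpha_M\circ\gamma_t$ of a noncommutative torus, where $M$ is an integral
matrix and $\gamma$ is the canonical torus action. It asserts that their
product entropy, in norm and for the canonical trace, is $h(M)$. For their
inner perturbations Kerr obtained $h(M)$ as an upper bound and asked for the
exact value.

The other computations that we know of also concern automorphisms coming from
a group. The Alicki--Fannes entropy \cite{AF} of the quantum cat map was found
in \cite{AFTA}, and bounds for the Voiculescu--Brown entropy of $\alpha_M$ were
given in \cite{Voi,KL}. Recently Chattopadhyay and Joardar \cite{CJ} estimated
product entropy for automorphisms of groups of polynomial growth. Elliott
\cite{Ell} showed that for a Diophantine angle all smooth automorphisms of the
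rotation algebra are inner perturbations of affine ones, but by Kodaka
\cite{Kod} this fails for some irrational angles. In the presence of a centre
one also meets all of the diffeomorphisms of ordinary tori.

We treat here arbitrary smooth automorphisms $\alpha$, with no condition on
the commutation relations. A noncommutative torus is a bundle of simple
algebras over the spectrum $Y$ of its centre. The automorphism induces a
homeomorphism $f$ of $Y$, and it acts on high frequencies in the fibres
approximately as a real $q\times q$ matrix $T_\alpha$, where $q$ is the rank of
the frequency group of a fibre. We show (Theorem~\ref{T-main}) that
$$ \Entp_L(\alpha)=\htop(f)+h(T_\alpha),\qquad
\Entp_{L,\tau_\mu}(\alpha)=h_\mu(f)+h(T_\alpha), $$
where $\tau_\mu$ is the trace given by an ergodic invariant measure $\mu$ on
$Y$. Nonergodic measures are also covered. It is enough that $\alpha$ be $C^r$
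with $r>\max(1,q/2)$, and the upper bounds need only $r>1$. For an irrational
rotation algebra and $r>1$, both entropies are thus the logarithm of the
spectral radius on $K_1$. One would like this to hold for all bi-Lipschitz
automorphisms, the class for which the entropies were defined, but we show
that the tracial formula is false in that generality
(Theorem~\ref{T-counter}).

Section~\ref{S-inner} recalls the definitions and answers Kerr's question.
In Section~\ref{S-linear} we construct $T_\alpha$. The upper and lower bounds
occupy Sections~\ref{S-upper} and \ref{S-lower}, and the counterexample is
given in Section~\ref{S-counter}. The letters $C$ and $c$ denote positive
constants which may change from line to line.

\section{Product entropies and inner perturbations}\label{S-inner}

\begin{notation}
Let $A$ be a unital $C^*$-algebra with a Leibniz $_{\rm c}$Lip-norm $L$
\cite[Sect.\ 2]{Kerr}, so that $\mathcal{L}=\{a:L(a)<\infty\}$ is a unital
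$^*$-subalgebra. An automorphism $\alpha$ is bi-Lipschitz if
$L\circ\alpha^{\pm1}\le CL$. For $E\subset A$ let $D(E,\delta)$ be the least
dimension of a subspace at distance less than $\delta$ from each point of $E$.
For a finite set $\Omega\subset\mathcal{L}$ of contractions put
$\Omega_n=\Omega\cdot\alpha(\Omega)\cdots\alpha^{n-1}(\Omega)$ and
$$ \Entp_L(\alpha,\Omega,\delta)=\limsup_{n\to\infty}\frac1n
\log D(\Omega_n,\delta). $$
The supremum over $\Omega$ and $\delta>0$ is $\Entp_L(\alpha)$. Measuring
distances in the GNS space of an invariant state $\sigma$, whose norm we write
as $\|\cdot\|_2$, gives $\Entp_{L,\sigma}(\alpha)\le\Entp_L(\alpha)$.
\end{notation}

\begin{proposition}\label{P-inner}
If $u\in\mathcal{L}$ is unitary then
$\Entp_L(\Ad u\circ\alpha)=\Entp_L(\alpha)$. The same holds for
$\Entp_{L,\sigma}$ whenever $\sigma$ is an $\alpha$-invariant tracial state.
\end{proposition}

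\begin{proof}
Put $\beta=\Ad u\circ\alpha$ and $v_n=u\alpha(u)\cdots\alpha^{n-1}(u)$. Then
$$ a_0\beta(a_1)\cdots\beta^{n-1}(a_{n-1})
=(a_0u)\alpha(a_1u)\cdots\alpha^{n-1}(a_{n-1}u)\,v_n^* . $$
Right multiplication by $v_n^*$ is isometric for both norms, and
$\Omega\mapsto\Omega u$ permutes the finite sets of contractions in
$\mathcal{L}$.
\end{proof}

From now on $A$ is a noncommutative $p$-torus, the universal $C^*$-algebra
generated by unitaries $u_1,\dots,u_p$ with $u_ju_i=\rho_{ij}u_iu_j$. We write
$u^k=u_1^{k_1}\cdots u_p^{k_p}$ and $\gamma_t(u^k)=e^{2\pi it\cdot k}u^k$ for
$t\in\TT^p=\RR^p/\ZZ^p$. The $\gamma$-invariant trace is $\tau$, and
$$ L(a)=\sup_{t\ne0}\|\gamma_t(a)-a\|/|t|, $$
where $|t|$ is the distance to $0$. For $M\in GL_p(\ZZ)$ preserving the
relations, $\alpha_M$ is the automorphism $u_j\mapsto u^{Me_j}$. By
\cite[Thm.\ 7.5]{Kerr} we have
$\Entp_L(\alpha_M\circ\gamma_t)=\Entp_{L,\tau}(\alpha_M\circ\gamma_t)=h(M)$,
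and so the problem at the end of \cite{Kerr} has the following answer.

\begin{corollary}
For every unitary $u\in\mathcal{L}$, both $\Entp_L$ and $\Entp_{L,\tau}$ take
the value $h(M)$ at $\Ad u\circ\alpha_M\circ\gamma_t$.
\end{corollary}

\section{The centre and the linear part}\label{S-linear}

\subsection{The fibres}
Let $Z=\{k\in\ZZ^p:u^k\text{ is central}\}$, let $\Gamma=\ZZ^p/Z$, and let
$G=Z^\perp\subset\TT^p$ be the dual of $\Gamma$. We have
$\Ad u^k=\gamma_{\vartheta k}$ for an injective homomorphism
$\vartheta:\Gamma\to G$. It is antisymmetric, and hence has dense range. The
centre of $A$ is the closed span of the $u^k$ with $k\in Z$, and we identify
it equivariantly with $C(Y)$, where $Y=\TT^p/G$.

Let $\pi:A\to\cA$ be the quotient onto the fibre over $0\in Y$ and put
$\pi_t=\pi\circ\gamma_t$. The action of $G$ descends to an ergodic action on
$\cA$, which defines a seminorm again denoted by $L$. By Fourier expansion,
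$a\mapsto(\pi_t(a))_t$ identifies $A$ with
\begin{equation}\label{E-induced}
\{\xi\in C(\TT^p,\cA):\xi(t+g)=\gamma_g(\xi(t))\text{ for }g\in G\}.
\end{equation}
For $y=t+G$ we put $\|a\|_y=\|\pi_t(a)\|$. Since $\vartheta$ has dense range,
$\cA$ has a unique tracial state $\tr$, and the tracial states of $A$ are the
$\tau_\mu(a)=\int_Y\tr(\pi_t(a))\,d\mu$ for probability measures $\mu$ on $Y$.
Haar measure gives $\tau$.

\begin{notation}
Fix a splitting $\Gamma=\ZZ^q\oplus\Gamma_0$ with $\Gamma_0$ finite, so that
$\TT^q$ is the identity component of $G$. For $k\in\Gamma$ let $\bar k$ be its
component in $\ZZ^q$ and let $|k|=|\bar k|$. Choosing representatives, we write
$u^k$ ($k\in\Gamma$) for a monomial in $A$ and for its image in $\cA$, with
$u^0=1$. These images form an orthonormal basis of $\cH=L^2(\cA,\tr)$. Let
$P=(P_1,\dots,P_q)$ be the derivations given by $Pu^k=\bar ku^k$. If
$\psi(x)=\int\hat\psi(t)e^{2\pi it\cdot x}dt$ is a Schwartz function on $\RR^q$
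then $\psi(P/R)=\int\hat\psi(t)\gamma_{t/R}\,dt$ acts on $A$, $\cA$, and $\cH$.

An element of $\cA$ has {\bf degree} at most $N$ if it is in the span of the
$u^k$ with $|k|\le N$. The Jackson mean $J_N$ is convolution over $\TT^q$ with
a nonnegative trigonometric polynomial of degree at most $N$, integral one, and
first moment $O(1/N)$. For $0<\eta\le1$ put
$L_\eta(x)=\sup_{g\ne0}\|\gamma_g(x)-x\|/|g|^\eta$. Then
$\|x-J_Nx\|\le CN^{-\eta}L_\eta(x)$.
\end{notation}

\subsection{The linear part}

\begin{definition}
Let $r>1$. A {\bf $C^r$ automorphism} of $A$ is a bi-Lipschitz automorphism
$\alpha$ such that the maps $t\mapsto\gamma_t(\alpha^{\pm1}(u_j))$ are of
H\"older class $C^r$.
\end{definition}

Every smooth automorphism, meaning one which maps the smooth elements onto
themselves, is $C^r$ for all $r$. To see that it is Lipschitz, let
$\delta_1,\dots,\delta_p$ generate $\gamma$ and decompose the derivation
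$\alpha^{-1}\delta_i\alpha$ into homogeneous parts $u_j\mapsto d_{jl}u^lu_j$,
as in \cite{BEJ}. The $d_{jl}$ decay rapidly in $l\in\ZZ^p$. The $l$th part is
$(2\pi i)^{-1}u^l\sum_jd_{jl}\delta_j$ if $l\in Z$, and otherwise it is
$h_l[u^l,\cdot\,]$ with $|h_l||\vartheta l|\le C\max_j|d_{jl}|$. In both cases
it is bounded by $C\max_j|d_{jl}|\,L(\cdot)$. Thus $L\circ\alpha\le CL$ on
polynomials, and hence everywhere by lower semicontinuity.

Fix a $C^r$ automorphism $\alpha$. Decreasing $r$ slightly, we assume that it
is not an integer, and we fix $0<\eta<\min(1,r-1)$. Define $f:Y\to Y$ by
$\alpha(z)=z\circ f$ for $z\in C(Y)$. Then $\tau_\mu$ is $\alpha$-invariant
precisely when $\mu$ is $f$-invariant.

If $t'+G=f(t+G)$, there is a unique automorphism $\beta$ of $\cA$ with
$\pi_t\circ\alpha=\beta\circ\pi_{t'}$. Let $\cS$ be the set of all these
$\beta$. It is stable under composition with the $\gamma_g$, $g\in G$. Using
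\eqref{E-induced} and a cutoff function transverse to $G$, we can lift
$x-\tr(x)1$, and hence any $x\in\cA$, to an $a\in A$ with $L(a)\le CL(x)$. So
the members of $\cS$ are uniformly bi-Lipschitz. They also distort $L_\eta$ by
a bounded factor, since by mollification $L_\eta(x)$ is comparable to
$\sup_{\eps>0}\inf_{x'}\eps^{-\eta}(\|x-x'\|+\eps L(x'))$.
All estimates below are uniform in $\beta\in\cS$.

For $\beta\in\cS$ and $k\in\Gamma$ put
$$ w_k=\beta(u^k),\qquad b(k)=w_k^*P(w_k). $$
Thus $b(k)$ is a $q$-tuple of self-adjoint elements of $\cA$.

\begin{lemma}\label{L-cocycle}
There is a real matrix $T$, independent of $\beta$, with $\tr b(k)=T\bar k$.
Put $b^0(k)=\beta^{-1}(b(k))-T\bar k$. Then
\begin{enumerate}
\item $L_\eta(b^0(k))$ and $L_\eta(b(k))$ are at most $C(1+|k|)$;
\item the Fourier coefficient of $b^0(k)$ at $l\ne0$ is bounded by
$C\min(1+|k|,1/|\vartheta l|)$;
\item $\|b(k)-T\bar k\|=o(|k|)$ as $|k|\to\infty$.
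\end{enumerate}
\end{lemma}

\begin{proof}
The map $w\mapsto\tr(w^*Pw)$ is additive on $C^1$ unitaries and vanishes on
$e^{ix}$ when $x$ is self-adjoint and $C^1$. It is therefore locally constant
for the norm. As $w_k$ is a scalar multiple of $\pi_t(\alpha(u^k))$ and $\TT^p$
is connected, we obtain $T$.

The Leibniz rule gives
$b^0(k+k')=b^0(k')+\gamma_{-\vartheta k'}(b^0(k))$. Hence $b^0(k)$ is a sum of
$O(1+|k|)$ translates of its values at generators of $\Gamma$ and their
inverses. This proves (1) and the first bound in (2). The $l$th coefficient is
a scalar cocycle for the nontrivial character $\chi$ of $\Gamma$ determined by
$\vartheta l$, so it equals $h_l(\chi(k)-1)$. Evaluation at generators gives
$|h_l|\le C/|\vartheta l|$, which completes (2). Finally
$\|b^0(k)-J_Nb^0(k)\|\le C(1+|k|)N^{-\eta}$, while for fixed $N$ the elements
$J_Nb^0(k)$ are bounded by (2). This gives (3).
\end{proof}

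\begin{definition}
We call $T_\alpha=T$ the {\bf linear part} of $\alpha$. Explicitly,
$T_\alpha\bar k=\sum_{l\in\ZZ^p}|\tau(\alpha(u^k)(u^l)^*)|^2\,\bar l$.
If $q=0$ we set $h(T_\alpha)=0$.
\end{definition}

Integrating $\frac{d}{ds}\gamma_{st}(w_k)=2\pi i\,\gamma_{st}(w_k)\,
t\cdot\gamma_{st}(b(k))$ and using (1), we get
\begin{equation}\label{E-flow}
\|\gamma_t(w_k)-w_ke^{2\pi it\cdot b(k)}\|\le C(1+|k|)|t|^{1+\eta}
\qquad(t\in\RR^q).
\end{equation}

\begin{lemma}\label{L-local}
Let $K\subset\RR^q$ be compact and let $\psi\in C_c^\infty(\RR^q)$ equal $1$
near $TK$. For large $R$, all $\bar k\in RK$, and all $x\in\cA$,
$$ \|\psi(P/R)(xw_k)-xw_k\|\le C(\|x\|+L(x))R^{-\eta}. $$
\end{lemma}

\begin{proof}
By \eqref{E-flow}, up to the stated error $\psi(P/R)(xw_k)$ equals
$xw_k\int\hat\psi(t)e^{2\pi it\cdot b(k)/R}dt$. The entire function
$F(t)=e^{2\pi it\cdot(b(k)-T\bar k)/R}$ has norm at most
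$e^{o(1)|\mathrm{Im}\,t|}$ by Lemma~\ref{L-cocycle}(3). By the Paley--Wiener
theorem it is the transform of a distribution supported in a ball of radius
$o(1)$ (cf.\ \cite{And}). As $\psi(\cdot+T\bar k/R)=1$ near this ball, the
integral is $F(0)=1$.
\end{proof}

\begin{lemma}\label{L-det}
$|\det T|=1$.
\end{lemma}

\begin{proof}
Let $T'=T_{\alpha^{-1}}$. The matrix $|\tr(w_k(u^l)^*)|^2$ is doubly
stochastic. By Lemma~\ref{L-cocycle}(3) its $k$th row has second moment
$o(|k|^2)$ about $T\bar k$, and its $l$th column has second moment $o(|l|^2)$
about $T'\bar l$. Let $K$ be a closed ball and $K'$ a compact convex
neighbourhood of $TK$. Summing by rows, the total mass over $RK\times RK'$ is
asymptotic to $|\Gamma_0|R^q\operatorname{vol}K$. Summing by columns, we infer
that $\operatorname{vol}K'\ge\operatorname{vol}K$ and that $T'K'$ meets $K$.
Hence $|\det T|\ge1$ and $T'T=1$. By symmetry $|\det T'|\ge1$.
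\end{proof}

\section{The upper bound}\label{S-upper}

In this section we only assume $r>1$. Let $U_n(y,\eps)$ be the set of $y'\in Y$
such that $f^jy'$ is at distance less than $\eps$ from $f^jy$ for $0\le j<n$.

\begin{proposition}\label{P-bowen}
Given $\Omega$ and $\eps>0$, there is an $\eps_1>0$ with the following
property. For all large $n$ and every $y\in Y$ there is a subspace of $A$ of
dimension at most $e^{n(h(T)+\eps)}$ which contains, for each $w\in\Omega_n$,
an $x$ with $\|w-x\|_{y'}<\eps$ for all $y'\in U_n(y,\eps_1)$.
\end{proposition}

\begin{proof}
We may assume that $1\in\Omega$. Fix a large $m$, and let $K\subset\RR^q$ be
the closed ball of radius $2\sqrt q$. We first select a lattice by the
Minkowski--Hlawka averaging argument. If $Q$ is a uniformly random matrix with
$\|Q-1\|<1/2$ and $0\ne k\in\ZZ^q$, then $Qk$ has a density which is bounded by
$C|k|^{-q}$ and supported in $|k|/2\le|x|\le3|k|/2$. The sum of these densities
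is bounded. By Lemma~\ref{L-det} there is thus a $Q$, which we may perturb to
be rational, such that $\Lambda=Q\ZZ^q$ has at most $C_0$ points in $3T^mK$.
Here $C_0\ge1$ depends only on $q$.

Put $K_0=Q[0,1)^q\subset K$ and $K_j=(1+\frac{j}{2m})T^jK$ for $1\le j\le m$.
The number $N_0$ of $\Lambda$-translates of $K_0$ meeting $K_m$ is at most a
constant times the product of the singular values of $T^m$ exceeding $1$. So
$N_0\le e^{mh(T)+o(m)}$.

Take a large $R$ with $R\Lambda\subset\ZZ^q$. Let
$F_j=\{k\in\Gamma:\bar k\in RK_j\}$ and let $\mathbf u_j$ be the row
$(u^k)_{k\in F_j}$ over $A$. Apply Lemma~\ref{L-local} with a function
$0\le\psi\le1$ supported in $K_{j+1}$. For $a\in\Omega$ it gives
$$ a\alpha(\mathbf u_j)=\mathbf u_{j+1}z+O(R^{q/2-\eta}), $$
where $z$ is a matrix over $C(Y)$. We have $\|z\|\le1$, because in each fibre
$z$ represents a compression of the contraction
$\xi\mapsto\psi(P/R)(\pi_t(a)\beta(\xi))$ of $\cH$. By iteration, for
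$w\in\Omega_m$ we get $w\alpha^m(\mathbf u_0)=\mathbf u_mz_w+\mathbf e_w$ with
$z_w$ a contraction over $C(Y)$ and $\|\mathbf e_w\|=O(R^{q/2-\eta})$.

Next, $\mathbf u_m=\mathbf u_0\mathbf j$, where $\mathbf j_{kl}=(u^k)^*u^l$ if
$l-k\in R\Lambda$ and $\mathbf j_{kl}=0$ otherwise. The matrix
$\mathbf j\mathbf j^*$ is diagonal with entries at most $C_0$. Since
$\mathbf u_0\mathbf u_0^*=|F_0|$, we arrive at the exact identity
$$ w\alpha^m(\mathbf u_0)=\mathbf u_0V_w,\qquad
V_w=\mathbf jz_w+|F_0|^{-1}\mathbf u_0^*\mathbf e_w . $$
The last summand has norm $O(R^{-\eta})$. The entries of $\mathbf jz_w$ are
combinations, with coefficients in $C(Y)$, of $N_0$ fixed monomials. Replace
these coefficients by their values at $y$ to get a matrix $V_{w,y}$. If $R$ is
large and then $\eps_1$ is small, for $y'$ within $\eps_1$ of $y$ we have
$$ \|V_{w,y}\|_{y'}\le2C_0,\qquad\|V_w-V_{w,y}\|_{y'}\le R^{-\eta/2}. $$

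Let $n'=\lceil n/m\rceil$. Each element of $\Omega_n\subset\Omega_{mn'}$ is the
$0$th entry of a row $\mathbf u_0\prod_{j<n'}\alpha^{mj}(V_{w(j)})$ with
$w(j)\in\Omega_m$. Write $V_{w(j)}$ as $V_{w(j),f^{mj}y}$ plus a remainder and
expand the product. Define $\kappa$ by $R^{\kappa\eta/2}=8C_0$. Over
$U_n(y,\eps_1)$, the terms with more than $\kappa n'$ remainders have total
norm at most $|F_0|^{1/2}2^{-n'}$. The entries of all other terms, for all
choices of the $w(j)$, span a space of dimension at most
$$ |F_0|\,2^{n'}N_0^{n'}\big(|\Omega|^m|F_0|^2\big)^{\kappa n'}
\le|F_0|(C_1N_0)^{n'}. $$
Here we took $R$ so large that $|\Omega|^m|F_0|^2\le R^{2q+1}$, so that $C_1$
depends only on $q$ and $\eta$. Since $m$ was arbitrarily large, the
proposition follows.
\end{proof}

For an $f$-invariant probability measure $\mu$, the theorem of Brin and Katok
\cite{BK} states that for almost every $y$ the number
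$$ h_\mu(y)=\lim_{\eps\to0}\limsup_{n\to\infty}-\frac1n\log\mu(U_n(y,\eps)) $$
is unchanged when $\limsup$ is replaced by $\liminf$, and is the entropy of the
ergodic component of $y$. (The entropies are finite since $f$ is Lipschitz.)
Let $\bar h_\mu(f)$ be the essential supremum of this function. For ergodic
$\mu$ it is the usual entropy $h_\mu(f)$.

\begin{proposition}\label{P-upper}
We have $\Entp_L(\alpha)\le\htop(f)+h(T)$ and
$\Entp_{L,\tau_\mu}(\alpha)\le\bar h_\mu(f)+h(T)$. More precisely, let
$0<\eps<1$ and suppose that $h_\mu(y)\le\chi$ off a set of measure less than
$\eps^2$. Then for each $\Omega$ and all large $n$, some subspace of $A$ of
dimension at most $e^{n(\chi+h(T)+2\eps)}$ contains, for every $w\in\Omega_n$,
a contraction $w'$ with $\|w-w'\|_2\le3\eps$.
\end{proposition}

\begin{proof}
For large $n$ we can cover $Y$ by at most $e^{n(\htop(f)+\eps)}$ sets
$U_n(y,\eps_1)$. Gluing the approximants of Proposition~\ref{P-bowen} with a
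partition of unity in $C(Y)$ gives the first inequality.

For the last assertion take a compact set $E$ with $\mu(E)>1-\eps^2$ on which
$\mu(U_n(y,\eps_1/2))\ge e^{-n(\chi+\eps)}$ for all $n\ge n_0$. A maximal
separated subset yields a cover of $E$ by at most $e^{n(\chi+\eps)}$ sets
$U_n(y,\eps_1)$. Glue with subordinate nonnegative functions whose sum $z$ is
at most $1$ and equals $1$ on $E$. The result is within $\eps$ of $zw$ in norm,
and we divide it by $1+\eps$ to get $w'$.
\end{proof}

\section{The lower bound}\label{S-lower}

We now assume $r>\max(1,q/2)$ and fix $q/2<s<s_1<r$. Products of the unitaries
$\alpha^j(u^k)$ are in general neither proportional nor orthogonal, so we cannot
count them as in \cite{Kerr}. We bound instead the norm of the covariance
operator of a random product, which has the same nonzero spectrum as the
correlation matrix of \cite{AF}. The method is to widen the distributions of
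the factors step by step, at a controlled cost, until the bound becomes
trivial. Through Proposition~\ref{P-W} we suppose that $q>0$.

\subsection{Covariance operators}

\begin{notation}
Functions on $\Gamma$ are regarded as diagonal operators on $\cH$. Left and
right multiplication by $x$ are denoted by $\lm(x)$ and $\rr(x)$. For a function
$\varphi$ on $\RR^q$ and $R\ge1$ put
$\varphi_R(k)=|\Gamma_0|^{-1}R^{-q}\varphi(\bar k/R)$. For a positive definite
matrix $\Sigma$ put
$g^\Sigma(x)=(\det\Sigma)^{-1/2}e^{-\pi x\cdot\Sigma^{-1}x}$, and let $g=g^I$.
Given $\nu_0,\dots,\nu_n\in\ell^1(\Gamma)$ and $\beta_1,\dots,\beta_n\in\cS$,
put $w_{\mathbf k}=u^{k_0}\beta_1(u^{k_1}\beta_2(\cdots\beta_n(u^{k_n})))$ and
$$ \Phi(\nu_0,\dots,\nu_n)=\sum_{\mathbf k}\nu_0(k_0)\cdots\nu_n(k_n)\,
|w_{\mathbf k}\rangle\langle w_{\mathbf k}|,\qquad
W(\nu_0,\dots,\nu_n)=\sup_{\beta_1,\dots,\beta_n}\|\Phi\|. $$
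We say that a change of the entries $\nu_j$ {\bf costs} at most $x$ if the old
value of $W$ is at most $e^x$ times the new one.
\end{notation}

In each entry $W$ is a seminorm, and it is monotone for nonnegative entries.
It is also translation invariant in each entry. Indeed, translating $\nu_j$ by
$l$ amounts to replacing $\beta_{j+1}$ by $\Ad u^l\circ\beta_{j+1}\in\cS$ and
multiplying all words on the right by one unitary. As $\Phi$ is a combination
of unitary conjugates of $\nu_0$,
\begin{equation}\label{E-trivial}
W(\nu_0,\dots,\nu_n)\le\|\nu_0\|_\infty\|\nu_1\|_1\cdots\|\nu_n\|_1 .
\end{equation}

Suppose that the entries other than $\nu_j,\nu_{j+1}$ are fixed and
nonnegative. Then $\Phi=\Theta(\Phi(\nu_j,\nu_{j+1}))$, where the inner
operator is formed with $\beta_{j+1}$ and $\Theta$ is a nonnegative combination
of unitary conjugations. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
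$\|X\|_{R,s}=R^q\|\langle P/R\rangle^sX\langle P/R\rangle^s\|$. Since $2s>q$,
the function $R^{-q}\langle\bar k/R\rangle^{-2s}$ is dominated by a nonnegative
combination of translates of $g_R^\Sigma$ with total weight at most $C_\Sigma$.
Applying the positive map $\Theta$ to the real and imaginary parts of $X$, we
obtain
\begin{equation}\label{E-dom}
\|\Theta(X)\|\le C_\Sigma\|X\|_{R,s}\,W(\dots,g_R^\Sigma,\delta_0,\dots).
\end{equation}
The three lines theorem gives
\begin{equation}\label{E-interp}
\|X\|_{R,s}\le\|X\|_{R,0}^{1-s/s_1}\|X\|_{R,s_1}^{s/s_1}.
\end{equation}
We will apply these inequalities to combinations of the operators
\begin{align*}
X_R(v,\varphi;v',\psi)&=\sum_{l,k}\varphi_R(l)\psi_R(k)\,
|vu^l\beta(v'u^k)\rangle\langle u^l\beta(u^k)|\\
&=\lm(v)\sum_k\psi_R(k)\,\rr(w_k)\rr(\beta(v'))\varphi_R\,\rr(w_k)^*,
\end{align*}
where $v,v'\in\cA$ and $\varphi,\psi$ are fixed Gaussians or their first
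derivatives. Note that
\begin{equation}\label{E-conj}
\rr(w_k)\varphi(P/R)\rr(w_k)^*
=\int\hat\varphi(t)\,\rr(\gamma_{t/R}(w_k)^*w_k)\,\gamma_{t/R}\,dt .
\end{equation}

\begin{lemma}\label{L-tail}
If $v$ and $v'$ have degree at most $R^{1/(q+1)}$ then
$\|X_R(v,\varphi;v',\psi)\|_{R,s_1}\le C\|v\|\|v'\|$.
\end{lemma}

\begin{proof}
For $x\in\cA$ let $\xi(t)=\gamma_{t/R}(x)$, $t\in\RR^q$, and put
$\|x\|_{(R)}=\sum_{j<r}(\|D^j\xi\|_\infty+[D^j\xi])/j!$. Here $[\,\cdot\,]$ is
the H\"older seminorm of exponent $r-\lfloor r\rfloor$ over distances at most
$1$. This norm is submultiplicative, and it is at most $1+C/R$ on $w_k$ when
$\pm k$ is a generator. Hence $\|w_k\|_{(R)}\le e^{C(1+|k|)/R}$ for all $k$.
Applying the seminorm $\|\cdot\|_{(R)}-\|\cdot\|$ to a Fourier expansion term
by term, we get $\|\beta(v')\|_{(R)}\le C\|v'\|$ and $\|v\|_{(R)}\le C\|v\|$.

A smooth dyadic decomposition writes any $x$ as $\sum_{j\ge0}x_j$, with $x_j$
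of degree at most $2^jR$ and $\|x_j\|\le C2^{-jr}\|x\|_{(R)}$. Cutting $\ZZ^q$
into cubes of side $2^jR$ shows that $\lm(x_j)$ and $\rr(x_j)$ have norm at most
$C2^{js_1}\|x_j\|$ with respect to $\|\langle P/R\rangle^{s_1}\cdot\|_2$. So
$\lm(x)$ and $\rr(x)$ have norm at most $C\|x\|_{(R)}$ on this weighted space.
It remains to sum over $k$, using the Gaussian decay of $\psi$.
\end{proof}

To a block $g_R^{\Sigma_0},\dots,g_R^{\Sigma_d}$ of consecutive entries we
assign the {\bf covariance} $\Sigma=\sum_jT^j\Sigma_j(T^j)^t$.

\begin{lemma}\label{L-merge}
As $R\to\infty$, replacing such a block by $g_R^\Sigma,\delta_0,\dots,\delta_0$
multiplies $W$ by $1+o(1)$, uniformly in the number and values of the other
nonnegative entries. Consequently, replacing it by a block with covariance
$\Sigma'\ge\Sigma$ costs at most $\frac12\log(\det\Sigma'/\det\Sigma)+o(1)$,
provided that the two blocks have equal length or are at the right end.
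\end{lemma}

\begin{proof}
By induction from the right we may take $d=1$. Let $\varphi=g^{\Sigma_0}$ and
$\psi=g^{\Sigma_1}$. By \eqref{E-flow}, Lemma~\ref{L-cocycle}(3), and
\eqref{E-conj},
$$ \rr(w_k)\varphi(P/R)\rr(w_k)^*=\varphi((P-T\bar k)/R)+o(1) $$
for $|k|=O(R)$. Summing against $\psi_R$ produces a Riemann sum for
$g^\Sigma(P/R)$. Thus $X=X_R(1,\varphi;1,\psi)-g_R^\Sigma$ satisfies
$\|X\|_{R,0}\to0$. Lemma~\ref{L-tail} and \eqref{E-interp} give
$\|X\|_{R,s}\to0$, and \eqref{E-dom} gives the first assertion. The second
follows since $g^\Sigma\le(\det\Sigma'/\det\Sigma)^{1/2}g^{\Sigma'}$ and a
final entry $\delta_0$ can be deleted.
\end{proof}

\subsection{Regular scales}
We have no rate of convergence in Lemma~\ref{L-merge}. To widen every entry
through all scales we need errors which are summable over the scales, and
these come from a counting argument valid for every $\vartheta$.

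Fix $\kappa>0$ such that $S=e^\kappa T$ has no eigenvalue of modulus one. Put
$\mathcal R=\{e^{\kappa j}:j=0,1,\dots\}$ and $\omega=(q+3)^2$. Call $R$
{\bf $N$-regular} if $R\ge N^\omega$ and there is no $l\in\Gamma$ with
$|l|\le N$ and $N^{-\omega}\le R|\vartheta l|\le N^\omega$. Let $N(R)$ be the
largest $N\in\{2,4,8,\dots\}$ for which $R$ is $N$-regular, or $1$ if there is
none.

\begin{lemma}\label{L-scales}
$\sum_{R\in\mathcal R}N(R)^{-c}<\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
Suppose that $l_1,\dots,l_n$ are nonzero, $|l_i|\le N$, and
$|\vartheta l_{i+1}|\le|\vartheta l_i|/3$. Their subset sums are distinct by
the triangle inequality. So $2^n\le C(nN)^q$, whence $n\le C\log N$. The numbers
$|\vartheta l|$ with $|l|\le N$ therefore meet $O(\log N)$ of the intervals
$[3^j,3^{j+1})$. It follows that only $O(\log^2N)$ members of $\mathcal R$ fail
to be $N$-regular. Thus $N(R)<2^j$ for only $O(j^2)$ members of $\mathcal R$.
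\end{proof}

\begin{lemma}\label{L-absorb}
Given $K>1$, there are $c,C,m_0>0$ with the following property. Let
$m_0\le m\le c\log N(R)$ and $R_j=e^{\kappa j}R$. Suppose that all entries are
nonnegative and that $2m+1$ consecutive ones, indexed by $|j|\le m$, satisfy
$\nu_j\in\{g_{R_j},g_{KR_j}\}$ and $\nu_0=g_R$. Then replacing $\nu_0$ by
$g_{KR}$ costs at most $Ce^{-cm}$.
\end{lemma}

\begin{proof}
We will differentiate $\nu_0$ and move the derivative to the ends of the block
by summation by parts, where hyperbolicity makes it small. Write $N=N(R)$ and
let $W$ denote the original value. Taking $c$ small and $m_0$ large, we may
assume that $N$ is large and that each factor $C^m$ or $e^{\kappa m}$ below is
at most $N^{\eta/2}$.

{\em Step 1: almost central coefficients.} Put
$$ L'(v)=\sup\{\|[v,x]\|:L(x)\le1\}. $$
This seminorm is $G$-invariant, obeys the Leibniz rule, and is distorted
boundedly by $\beta^{\pm1}$. Also $L'(u^l)\le|\vartheta l|$. Call $v$ almost
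central if $L(v)\le N^{q+2}$ and $RL'(v)\le N^{q+1-\omega}$. In that case
\begin{equation}\label{E-central}
\|(\lm(v)-\rr(v))\varphi(P/R_j)\|\le C/N\qquad(|j|\le m).
\end{equation}
Indeed, $v$ is within $C/N$ of $J_{N^{q+3}}v$, which has $O(N^{q(q+3)})$
Fourier terms. For each term the operator in \eqref{E-central} is a weighted
shift of norm at most $CR_jL'(v)$.

Let $\ell=\lceil R/N\rceil$. From $J_Nb^0(\ell e_i)/\ell$ discard the Fourier
terms with $R|\vartheta l|>N^\omega$. By Lemma~\ref{L-cocycle}(2) their sum has
norm $O(N^{q+1-\omega})$. By regularity the remaining terms have
$R|\vartheta l|<N^{-\omega}$. Apply $\beta$ to their sum and add $Te_i$ to get
the $i$th column of a matrix $B\in M_q(\cA)$. Then
$$ \|B_{hi}-b_h(\ell e_i)/\ell\|\le CN^{-\eta},\quad L(B_{hi})\le CN^{q+1},
\quad RL'(B_{hi})\le CN^{q-\omega}, $$
and $\|B-T\|\to0$ as $N\to\infty$ by Lemma~\ref{L-cocycle}(3). For $x\in\cA^q$
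put $(\mathcal Bx)_h=\sum_i\beta(x_i)B_{hi}$.

{\em Step 2: moving a derivative by one place.} Write $R'=R_j$,
$\nu_j=\varphi_{R'}$, and $\nu_{j+1}=\psi_{R'}$. Only four pairs
$(\varphi,\psi)$ occur. Let $Z_k=\rr(w_k)\varphi(P/R')\rr(w_k)^*$. Replacing
$\partial_i\psi$ by a difference quotient and summing by parts gives
$$ \sum_k(\partial_i\psi)_{R'}(k)Z_k
=\sum_k\psi_{R'}(k)\,\rr(w_k)\,\frac{R'}{\ell}(Z_0-Z_{\ell e_i})\,\rr(w_k)^*
+O(\ell/R'). $$
By \eqref{E-flow}, $\gamma_t(w_{\ell e_i})^*w_{\ell e_i}
=1-2\pi i\,t\cdot b(\ell e_i)+O((\ell|t|)^{1+\eta})$. So \eqref{E-conj} yields
$$ \frac{R'}{\ell}(Z_0-Z_{\ell e_i})
=\sum_h\rr(B_{hi})(\partial_h\varphi)(P/R')+O(N^{-\eta/2}). $$
By \eqref{E-central} we can replace $\rr(B_{hi})$ by $\lm(B_{hi})$, which
commutes with $\rr(w_k)$. If $\|x\|\le C$ and the $\beta(x_i)$ are almost
central, we can likewise replace $\rr(\beta(x_i))$ by $\lm(\beta(x_i))$ in
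$X_{R'}(1,\varphi;x_i,\partial_i\psi)$. Therefore
\begin{equation}\label{E-move}
\Big\|\sum_iX_{R'}(1,\varphi;x_i,\partial_i\psi)
-\sum_hX_{R'}((\mathcal Bx)_h,\partial_h\varphi;1,\psi)\Big\|_{R',0}
\le CN^{-\eta/2}.
\end{equation}

{\em Step 3: a difference equation.} Fix all the $\beta_j$, with associated
maps $\mathcal B_j$, and a standard basis vector $e$ of $\RR^q$. We claim that
there are $x^j\in\cA^q$, $|j|\le m$, such that
\begin{equation}\label{E-diff}
x^j=e^\kappa\mathcal B_{j+1}x^{j+1}+\delta_{j0}e+O(2^{-m})\quad(-m\le j<m),
\qquad\|x^j\|\le Ce^{-c_1|j|},
\end{equation}
with $c_1>0$ depending only on $S$. Moreover the components of $x^j$ have
degree at most $N^{q+3}$, and their images under $\cS$ are almost central.

This is the linear argument familiar from the shadowing lemma. Define
$\beta^{(0)}=\mathrm{id}$ and $\beta^{(j+1)}=\beta^{(j)}\beta_{j+1}$. In terms
of $\xi^j=\beta^{(j)}(x^j)$ the exact equation reads
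$\xi^j-S\xi^{j+1}=(E\xi)^j+\delta_{j0}e$. Here $(E\xi)^j$ is obtained from
$\xi^{j+1}$ by right multiplications by the entries of
$e^\kappa\beta^{(j)}(B-T)$, with $B$ associated to $\beta_{j+1}$. We set
$(E\xi)^j=0$ unless $-m\le j<m$. As $S$ is hyperbolic, the operator on the left
has an inverse $\mathcal G$, given by convolution over $\ZZ$ with exponentially
decaying scalar matrices. For small $c_1$ it is bounded for the norm
$\sup_je^{c_1|j|}\|\xi^j\|$, and for large $N$ we have $\|\mathcal GE\|\le1/2$.
Take $\xi=\sum_{n<m}(\mathcal GE)^n\mathcal G(\delta_0e)$. This gives
\eqref{E-diff}. The Leibniz rule gives $L(x^j)\le C^mN^{q+1}$ and
$RL'(x^j)\le C^mN^{q-\omega}$. Finally we apply $J_{N^{q+3}}$, which moves $x^j$
by $O(1/N)$ and increases none of $\|\cdot\|$, $L$, $L'$. This proves the claim.

{\em Step 4: telescoping.} Write $\nu_j=\varphi_{R_j}$. Let $\Phi_j(x)$ be
obtained from $\Phi$ by replacing $\nu_j$ by $(\partial_h\varphi)_{R_j}$,
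replacing $u^{k_j}$ by $x_hu^{k_j}$ in the ket only, and summing over $h$. With
the notation of Step 2, and recalling that $R_{j+1}=e^\kappa R_j$, we have
\begin{align*}
\Phi_j(x)&=\sum_h\Theta\big(X_{R_j}(x_h,\partial_h\varphi;1,\psi)\big),\\
\Phi_{j+1}(x)&=e^\kappa\sum_i
\Theta\big(X_{R_j}(1,\varphi;x_i,\partial_i\psi)\big).
\end{align*}
By \eqref{E-dom} and Lemma~\ref{L-merge},
$\|\Theta(X)\|\le C\|X\|_{R_j,s}W$. Combining \eqref{E-move}, \eqref{E-diff},
Lemma~\ref{L-tail}, and \eqref{E-interp}, we obtain
$$ \|\Phi_{j+1}(x^{j+1})-\Phi_j(x^j-\delta_{j0}e)\|\le Ce^{-c_2m}W $$
for some $c_2>0$. Lemma~\ref{L-tail} also gives
$\|\Phi_{\pm m}(x^{\pm m})\|\le Ce^{-c_1m}W$. Summing over $j$ leaves
$\|\Phi_0(e)\|\le Ce^{-c_3m}W$ for some $0<c_3<1$. As the $\beta_j$ were
arbitrary,
$$ W(\dots,(\partial_ig)_R,\dots)\le Ce^{-c_3m}W\qquad(1\le i\le q). $$

The function $g_R(\cdot-e_i)-g_R+R^{-1}(\partial_ig)_R$ is dominated in modulus
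by translates of $g_R$ with total weight $O(R^{-2})$. By translation invariance
and the triangle inequality we deduce that
$$ W(\dots,g_R(\cdot-k)-g_R,\dots)\le Ce^{-c_3m}\frac{|k|}{R}\,W
\qquad(k\in\ZZ^q). $$
Average this over $k$ with probabilities proportional to $g^{(K^2-1)I}(k/R)$.
By Poisson summation the average of $g_R(\cdot-k)$ is pointwise at most
$(1+C/R)g_{KR}$. Hence
$(1-Ce^{-c_3m})W\le(1+C/R)\,W(\dots,g_{KR},\dots)$, as required.
\end{proof}

\subsection{The entropy formula}

\begin{proposition}\label{P-W}
For every $\eps>0$ there are $R_0$ and $C$ such that, with $n$ entries,
$W(g_{R_0},\dots,g_{R_0})\le Ce^{-n(h(T)-\eps)}$ for all $n$.
\end{proposition}

\begin{proof}
Take $\kappa<\eps$, and let $K$ be a power of $e^\kappa$ with
$K^2\ge1+\|S\|^2$. We will choose a large integer $d$ and then a large
$R_0\in\mathcal R$. Call a block $g_R,g_{e^\kappa R},g_{e^{2\kappa}R},\dots$ a
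ramp with base $R$.

We first turn the constant sequence into a ramp. In round $i=1,\dots,n-1$ the
last $i$ entries form a ramp with base $R_0$, and we multiply their scales by
$e^\kappa$. We use Lemma~\ref{L-absorb}, one entry at a time, for all but the
first $d$ and last $d$ of them. What remains consists of at most two blocks of
length at most $d$. By Lemma~\ref{L-merge} each costs at most $q\kappa+\eps$.

We then shorten the ramp. In each further round a ramp with base $R$ and more
than $4d$ entries is replaced by one with base $KR$ and one entry fewer. Use
Lemma~\ref{L-absorb} to multiply all scales by $K$ except for the first $d$ and
the last $d+1$. Then apply Lemma~\ref{L-merge} to the first $2d$ entries, and
to the last $2d+1$ entries with the final one being deleted. With
$\Sigma(a,b)=\sum_{a\le j<b}S^j(S^j)^t$, the covariances of these two blocks are
$$ \Sigma_-=\Sigma(0,d)+K^2\Sigma(d,2d),\qquad
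\Sigma_+=K^2\Sigma(0,d)+\Sigma(d,2d+1). $$
Both are replaced by $\Sigma'=K^2\Sigma(0,2d)$, and $\Sigma_\pm\le\Sigma'$ by
the choice of $K$.

Let $E^s$ and $E^u$ be the stable and unstable subspaces of $S$, of dimensions
$q_s$ and $q_u$. Perform the congruence by the map which is the identity on
$E^s$ and $S^{-2d}$ on $E^u$, and let $d\to\infty$. Then $\Sigma(0,d)$ and
$\Sigma(d,2d)$ tend to positive matrices $\Sigma^s$ and $\Sigma^u$ with ranges
$E^s$ and $E^u$, while $\Sigma(d,2d+1)$ tends to $S\Sigma^uS^t$. Hence
$$ \frac{\det\Sigma'}{\det\Sigma_-}\to K^{2q_s},\qquad
\frac{\det\Sigma'}{\det\Sigma_+}\to\frac{K^{2q_u}}{|\det S|_{E^u}|^2}
\le K^{2q_u}e^{-2h(T)}. $$
So the two ends together cost at most $q\log K-h(T)+\eps$ per round.

Consider an application of Lemma~\ref{L-absorb} to an entry of scale $R$ at
distance $j\ge d$ from the nearer end of its ramp. With
$m=\min(j,\lfloor c\log N(R)\rfloor)$ it costs at most
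$Ce^{-cj}+CN(R)^{-c^2}$. There are fewer than $2n$ rounds, and each entry leaves
each scale at most once. All of these applications therefore cost at most
$$ Cne^{-cd}+Cn\sum_{R\in\mathcal R,\,R\ge R_0}N(R)^{-c^2}, $$
which is at most $\eps n$ by Lemma~\ref{L-scales} if $d$ and $R_0$ are large.

We end with a ramp of $4d$ entries and base $K^{n-4d}R_0$, for which
$W\le CK^{-qn}$ by \eqref{E-trivial}. Adding up the costs gives
$W(g_{R_0},\dots,g_{R_0})\le Ce^{-nh(T)+(2q+4)\eps n}$, which suffices.
\end{proof}

\begin{proposition}\label{P-lower}
For every $f$-invariant probability measure $\mu$ we have
$\Entp_{L,\tau_\mu}(\alpha)\ge\bar h_\mu(f)+h(T)$.
\end{proposition}

\begin{proof}
Let $\chi<\bar h_\mu(f)$ and $\eps>0$. By the Brin--Katok theorem there are an
$\eps_1>0$ and a set $E$ of positive measure on which
$\mu(U_n(y,\eps_1))\le e^{-n\chi}$ for all $n\ge n_0$. Choose probabilities
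$p_\zeta$ on the characters $\zeta$ of $Y$ such that
$\phi=\sum p_\zeta\zeta$ is supported in the open $\eps_1$-ball; the normalized
autocorrelation of a bump function will do. Let $\nu=g_{R_0}$ be as in
Proposition~\ref{P-W}, or $\nu=\delta_0$ if $q=0$. Give the unitary
$\zeta u^k\in A$ the weight $p_\zeta\nu(k)$.

Using a Borel section of $\TT^p\to Y$, identify the GNS space of $\tau_\mu$ with
$L^2(Y,\mu;\cH)$. Let $\Xi$ be the sum, with product weights, of
$|w\rangle\langle w|$ over the words $w=a_0\alpha(a_1)\cdots\alpha^{n-1}(a_{n-1})$
in these unitaries, restricted to $E$. Its kernel is
$$ \prod_{j<n}\phi(f^jy-f^jy')\sum_{\mathbf k}\prod_{j<n}\nu(k_j)\,
|w_{\mathbf k}(y)\rangle\langle w_{\mathbf k}(y')|, $$
where $w_{\mathbf k}(y)$ is, up to a phase, the word $w_{\mathbf k}$ for some
$\beta_j\in\cS$ depending on $y$. By the Cauchy--Schwarz inequality the sum
has norm at most $W(\nu,\dots,\nu)$. The scalar factor has modulus at most one
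and vanishes unless $y'\in U_n(y,\eps_1)$. Schur's test gives
$\|\Xi\|\le Ce^{-n(\chi+h(T)-\eps)}$.

Let $\Omega$ be a finite set of these unitaries with total weight at least
$e^{-\eps}$, and let $\delta^2=\mu(E)/2$. Suppose that a subspace $X$
approximates $\Omega_n$ to within $\delta$, and let $\Pi$ be the projection onto
its restriction to $E$. Then $\|\Pi w\|_2^2\ge\mu(E)/2$ for $w\in\Omega_n$, so
$$ e^{-n\eps}\mu(E)/2\le\operatorname{Tr}(\Pi\,\Xi)\le\|\Xi\|\dim X. $$
Thus $\Entp_{L,\tau_\mu}(\alpha,\Omega,\delta)\ge\chi+h(T)-2\eps$.
\end{proof}

\begin{theorem}\label{T-main}
Let $A$ be any noncommutative $p$-torus, let $Y$ be the spectrum of its centre,
and let $q=p-\dim Y$. Let $\alpha$ be a $C^r$ automorphism with
$r>\max(1,q/2)$, inducing $f$ on $Y$. Then
$$ \Entp_L(\alpha)=\htop(f)+h(T_\alpha), $$
and for every invariant tracial state $\tau_\mu$,
$$ \Entp_{L,\tau_\mu}(\alpha)=\bar h_\mu(f)+h(T_\alpha). $$
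The same values are obtained for $\Ad u\circ\alpha$ for every unitary
$u\in\mathcal L$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{P-upper}, \ref{P-lower}, and \ref{P-inner} with the
inequality $\Entp_{L,\tau_\mu}\le\Entp_L$ and the classical variational
principle $\htop(f)=\sup_\mu h_\mu(f)$.
\end{proof}

In particular $\Entp_L(\alpha)$ is the supremum of the entropies of the
invariant traces. For $\alpha=\alpha_M\circ\gamma_t$ the two summands are
$h(M|_Z)$ and the value of $h$ at the map induced by $M$ on
$\Gamma\otimes\RR$, and we recover Kerr's value $h(M)$.

\begin{corollary}\label{C-simple}
If $A$ is simple and $\alpha$ is $C^r$ with $r>p/2$, then
$\Entp_L(\alpha)=\Entp_{L,\tau}(\alpha)=h(T_\alpha)$. For an irrational
rotation algebra this holds for all $r>1$, and the common value is the logarithm
of the spectral radius of $\alpha$ on $K_1(A)$.
\end{corollary}

\begin{proof}
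Here $Y$ is a point. For $p=2$ the group $K_1(A)$ is free on $[u_1],[u_2]$
\cite{PV}, and the winding number $w\mapsto\tau(w^*Pw)$ identifies it with
$\ZZ^2$. So $T_\alpha$ is the action on $K_1(A)$.
\end{proof}

\section{Bi-Lipschitz automorphisms of rotation algebras}\label{S-counter}

We now show that $C^r$ cannot be replaced by bi-Lipschitz in
Corollary~\ref{C-simple}. The example is a limit of automorphisms of rational
rotation algebras, in the spirit of Anosov and Katok \cite{AK}. At each stage
we lower the Lyapunov exponent on the centre by turning the expanding direction
into the contracting one on a small set, an idea of Ma\~n\'e and Bochi
\cite{Boc}.

Let $A_\theta$ be the $2$-torus with $u_2u_1=e^{2\pi i\theta}u_1u_2$, and
identify $C^*(u_1)$ with $C(\TT)$. For a real $\phi\in C(\TT)$ let $\beta_\phi$
be the automorphism fixing $u_1$ and taking $u_2$ to $e^{2\pi i\phi}u_2$. Fix a
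hyperbolic $M\in SL_2(\ZZ)$ and put
$$ \alpha_{\theta,\phi}=\beta_\phi\circ\alpha_M,\qquad\chi=0.99\,h(M). $$
The first lemma shows that an upper bound for tracial entropy can be read off
at a single time.

\begin{lemma}\label{L-finite}
For $0<\delta\le1$ there is an $\eps>0$ with the following property. Let
$\alpha$ be an automorphism of $A_\theta$ preserving $\tau$ and let $1\in\Omega$.
Suppose that a subspace $X\subset A_\theta$ contains, for each $w\in\Omega_m$, a
contraction $w'$ with $\|w-w'\|_2<\eps$. Then
$$ \Entp_{L,\tau}(\alpha,\Omega,\delta)\le\frac1m\log(4\dim X)
+\delta\log|\Omega|. $$
\end{lemma}

\begin{proof}
For $\|a\|<1$ the M\"obius map
$$ \mathfrak m_a(x)=(1-aa^*)^{-1/2}(x+a)(1+a^*x)^{-1}(1-a^*a)^{1/2} $$
preserves the closed unit ball, sends $0$ to $a$, and has inverse
$\mathfrak m_{-a}$ \cite{Har}. Let $\kappa>0$ be small, let $a=(1-\kappa)w'$,
and put $F_w(z)=\mathfrak m_a(z\,\mathfrak m_{-a}(w))$. This is holomorphic and
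contractive on the closed disc, with $F_w(0)\in X$ and $F_w(1)=w$.

We claim that $\|F_w'(z)\|_2\le3\kappa$ when $|z|=1$ and $\mathrm{Re}\,z\ge0$,
provided that $\eps$ is small in terms of $\kappa$. If $w=w'$, polar
decomposition reduces us to a scalar $w\in[0,1]$. Then
$x=\mathfrak m_{-a}(w)=\kappa w/(1-aw)$ and
$|F_w'(z)|=x(1-a^2)/|1+axz|^2\le2\kappa$. For fixed $a$, the derivative
$F_w'(z)$ is $\|\cdot\|_2$-Lipschitz in $w$ with a constant depending only on
$\kappa$, and the claim follows.

Given $w_0,\dots,w_{n-1}\in\Omega_m$, put
$F(z)=\prod_j\alpha^{mj}(F_{w_j}(z))$. For large $n$ we have
$\|F(e^{it})-F(1)\|_2\le3\kappa n|t|$ for all $t$. Taking a Jackson mean in $t$,
we find that $F(1)$ is within $C\kappa/\delta$ of the span of the Taylor
coefficients of $F$ of order at most $\delta n$. Choose $\kappa$ so that this
error is less than $\delta$. These coefficients are sums of products of Taylor
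coefficients of the factors. There are at most $4^n$ choices for the orders,
and in each at most $\delta n$ orders are nonzero. So all of the coefficients,
for all choices of the $w_j$, lie in a space of dimension at most
$(4\dim X)^n|\Omega|^{m\delta n}$.
\end{proof}

Say that $(\theta,\phi)$ is {\bf $k$-good} if
$\Entp_{L,\tau}(\alpha_{\theta,\phi},\Omega,1/k)\le\chi+(1+\log k)/k$ for every
set $\Omega\ni1$ of at most $k$ contractions with $L\le k$.

\begin{lemma}\label{L-open}
For each $k$ there is an $\eps_k>0$ with the following property. Let $\theta_0$
be rational and $\phi_0$ smooth. Suppose that the map $f$ induced by
$\alpha_{\theta_0,\phi_0}$ on $Y\cong\TT^2$ has top Lyapunov exponent at most
$\chi$ off a set of Haar measure less than $\eps_k$. Then all $(\theta,\phi)$
near $(\theta_0,\phi_0)$ in $\RR\times C(\TT,\RR)$ are $k$-good.
\end{lemma}

\begin{proof}
Take $\eps<1/k$ as in Lemma~\ref{L-finite} for $\delta=1/k$, and put
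$\eps_k=\eps^2/16$. Suppose that $(\theta_i,\phi_i)\to(\theta_0,\phi_0)$ and
that sets $\Omega^i\subset A_{\theta_i}$ violate $k$-goodness. In a
$C^*$-ultraproduct of the $A_{\theta_i}$ the generators define a
trace-preserving, hence faithful, copy of $A_{\theta_0}$. On it the
$\alpha_{\theta_i,\phi_i}$ induce $\alpha_{\theta_0,\phi_0}$. Contractions with
$L\le k$ are approximated by trigonometric polynomials of bounded degree
uniformly in $\theta$. So the $\Omega^i$ define a subset $\Omega$ of this copy,
again with $L\le k$.

The map $f$ preserves area, and so by Ruelle's inequality \cite{Rue} the entropy
of each ergodic component is at most its top exponent.
Proposition~\ref{P-upper}, with $q=0$, therefore gives for large $m$ a subspace
of dimension at most $e^{m(\chi+\eps/2)}$ which approximates $\Omega_m$ by
contractions to within $3\eps/4$ in $\|\cdot\|_2$. Fix such an $m$ with
$\log4<m\eps/2$. Lifting a basis and rescaling the approximants slightly, we
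see that Lemma~\ref{L-finite} applies to some $\Omega^i$. This is a
contradiction.
\end{proof}

For a function $\Psi$ on $\TT$ put $|\Psi|_1=\sum_n|n\hat\Psi(n)|$ and
$s_\Psi(x_1,x_2)=(x_1,x_2+\Psi(x_1))$.

\begin{lemma}\label{L-shear}
There is a $C_0>0$, depending only on $M$, with the following property. Let
$f_0$ be an affine map of $\TT^2$ with linear part $M^t$ and let $\eps>0$. Then
there are smooth real functions $\zeta_0,\dots,\zeta_d$ and $\Psi_1,\dots,\Psi_d$
on $\TT$ such that
\begin{enumerate}
\item $\sum_{i\ge0}\zeta_i^2=1$, and $\zeta_0=1$ off a set of measure less than
$\eps$;
\item $|\Psi_i|_1\le C_0$ and $\sum_{i\ge1}\|\Psi_i\|_\infty|\zeta_i|_1<\eps$;
\item $\Psi=\sum_{i\ge1}\zeta_i^2\Psi_i$ has mean zero, and $f=f_0\circ s_\Psi$
has top Lyapunov exponent at most $\chi$ off a set of measure less than $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h(M)$ and
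$V_\xi=\left(\begin{smallmatrix}1&0\\\xi&1\end{smallmatrix}\right)$. The
eigenlines of $M^t$ are not vertical, so some $V_{\xi_0}$ carries the expanding
line to the contracting one. Fix a smooth $\Psi_*$ with
$\Psi_*(x+\frac12)=-\Psi_*(x)$ and $\Psi_*'=\xi_0$ on an interval of length
$\frac14$. Put $C_0=|\Psi_*|_1$.

Let $n$ be large. Consider independent matrices $M^tV_\xi$ with
$\xi=\iota\Psi_*'(t)$, where $t$ is uniform on $\TT$ and, independently,
$\iota\in\{0,1\}$ has mean $1/n$. A product of $n$ of them has norm at most
$C^{1+\sum\iota}e^{nh}$. Its norm is at most $Ce^{nh/3}$ if exactly one $\iota$
is nonzero, this one is in the middle third, and the corresponding $\xi$ is
$\xi_0$. That event has probability at least $\frac1{12e}-o(1)$. Since
$\frac23\cdot\frac1{12e}>0.02$, the expected logarithm of the norm is less than
$0.98nh$ for large $n$. By the law of large numbers there is an $m$ such that a
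product of $m$ of the matrices has norm at most $e^{0.985mh}$ with probability
at least $1-1/n$.

Divide $\RR/\frac12\ZZ$ into $d$ equal arcs. Let $\omega_i$ be a smooth function
with values in $[0,\pi/2]$ which is supported in the $i$th arc and equals $\pi/2$
on an open subarc of relative length $1-1/d$. For independent copies
$(\iota_i,t_i)$ of $(\iota,t)$ and a large odd $N$, put
$$ \zeta_i=\sin(\iota_i\omega_i),\qquad
\zeta_0=\cos\Big(\sum_i\iota_i\omega_i\Big),\qquad
\Psi_i(x)=\Psi_*(Nx+t_i)/N . $$
Then $\sum\zeta_i^2=1$, and $\Psi$ has mean zero since
$\Psi(x+\frac12)=-\Psi(x)$. For large $N$ we have (2) and
$\|\Psi'\|_\infty\le C$, whatever the random parameters.

For almost every $y$ the first coordinates of the $f_0^jy$, $j<m$, are distinct
modulo $\frac12$. So for large $d$ they lie in distinct open subarcs for all $y$
in a compact set of measure at least $1-1/n$. As $N\to\infty$ we have $f\to f_0$
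uniformly in the parameters, and so for large $N$ the points $f^jy$ visit the
same subarcs. The point $f^jy$ depends only on the parameters of the subarcs
visited before time $j$. Hence the matrices $Df(f^jy)$, $j<m$, are independent
and distributed as above.

By Fubini's theorem and Markov's inequality we can fix the parameters so that
both $\{\zeta_0\ne1\}$ and $E=\{y:\|Df^m(y)\|>e^{0.985mh}\}$ have measure
$O(1/n)$. The top exponent at $y$ is at most $0.985h$ plus $C$ times the
frequency of visits of its $f^m$-orbit to $E$. This frequency has integral
$O(1/n)$, and so (1) and (3) hold when $n$ is large.
\end{proof}

\begin{theorem}\label{T-counter}
Let $M\in SL_2(\ZZ)$ be hyperbolic. For a dense set of irrational $\theta$ there
is a bi-Lipschitz automorphism $\alpha$ of $A_\theta$ which induces $M$ on
$K_1(A_\theta)$ and satisfies $\Entp_{L,\tau}(\alpha)\le0.99\,h(M)$.
\end{theorem}

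\begin{proof}
For smooth real $H\in C(\TT)\subset A_\theta$ put
$L'_\theta(H)=\sup\{\|[H,a]\|:L(a)\le1\}$. Suppose that
\begin{equation}\label{E-cob}
\phi'(x)=H(x)-H(x+\theta),\qquad\textstyle\int\phi=0 .
\end{equation}
Then $\beta_\phi$ commutes with $\gamma_{(0,t)}$, and
$$ \gamma_{(t,0)}\circ\beta_\phi\circ\gamma_{(-t,0)}
=\beta_\phi\circ\Ad\exp\Big(2\pi i\int_0^tH(\cdot+t')\,dt'\Big). $$
It follows that
\begin{equation}\label{E-lip}
L\circ\beta_{\pm\phi}\le C(1+L'_\theta(H))\,L .
\end{equation}

We construct nested nondegenerate compact intervals $I_k$, open sets
$\mathcal U_k\subset\RR\times C(\TT,\RR)$, and functions $H_k^\theta(x)$ which
are smooth on $I_k\times\TT$. They will satisfy
$\sup_{\theta\in I_k}L'_\theta(H_k^\theta)<2C_0$ and
$(\theta,\phi_k^\theta)\in\mathcal U_k$ for $\theta\in I_k$, where
$\phi_k^\theta$ is defined by \eqref{E-cob}. Start with any $I_0$, with
$H_0^\theta=0$, and with $\mathcal U_0$ the whole space.

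Given stage $k$, pick $\theta_0=a/b$ in lowest terms in the interior of $I_k$.
The centre of $A_{\theta_0}$ is generated by $u_1^b$ and $u_2^b$, and in these
coordinates $\alpha_M$ induces an affine map $f_0$ with linear part $M^t$. Apply
Lemma~\ref{L-shear} with a small $\eps<\eps_{k+1}$. For $\theta\ne\theta_0$ put
$$ H_{k+1}^\theta(x)=\zeta_0(bx)^2H_k^\theta(x)-\frac{\Psi(bx)}{b\theta-a}. $$
For any smooth $\psi$ we have
$L'_\theta(\psi(b\,\cdot))\le|b\theta-a|\,|\psi|_1$. Also
$\|\sum\zeta_i(b\,\cdot)y_i\zeta_i(b\,\cdot)\|\le\max\|y_i\|$ for all
$y_i\in A_\theta$. The Leibniz rule therefore gives
$$ L'_\theta(H_{k+1}^\theta)\le\max(L'_\theta(H_k^\theta),C_0)+2\eps
+2|b\theta-a|\,|\zeta_0|_1\|H_k^\theta\| . $$
This is bounded by a constant less than $2C_0$ if $\eps$ is small and $\theta$ is
close to $\theta_0$.

As $\theta\to\theta_0$, the function $\phi_{k+1}^\theta$ converges uniformly to
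the function $\phi_*$ of mean zero with
$$ \phi_*'(x)=\zeta_0(bx)^2(\phi_k^{\theta_0})'(x)+\Psi'(bx). $$
By (1) and (2) of Lemma~\ref{L-shear}, $\phi_*'\to(\phi_k^{\theta_0})'$ in $L^1$
as $\eps\to0$. So we may assume that $(\theta_0,\phi_*)\in\mathcal U_k$. By
\eqref{E-cob} the first summand of $\phi_*'$ sums to zero over each orbit of the
rotation by $\theta_0$. Hence $\sum_{j<b}\phi_*(x+j\theta_0)=\Psi(bx)$, since
both sides have the same derivative and mean zero. Thus
$\alpha_{\theta_0,\phi_*}$ induces $f_0\circ s_\Psi$ on the centre.

By Lemma~\ref{L-open} there is a ball $\mathcal U_{k+1}$ of $(k+1)$-good pairs
about $(\theta_0,\phi_*)$, with radius less than $2^{-k}$ and closure in
$\mathcal U_k$. To complete the induction, take $I_{k+1}\subset I_k$
sufficiently close to $\theta_0$ and avoiding both $\theta_0$ and the $k$th
rational number in some enumeration.

The point $\theta\in\bigcap I_k$ is irrational, and the $\phi_k^\theta$ converge
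uniformly to a $\phi$ such that $(\theta,\phi)$ is $k$-good for all $k$. So
$\Entp_{L,\tau}(\alpha_{\theta,\phi})\le\chi$. By \eqref{E-lip} and the lower
semicontinuity of $L$, the automorphism $\beta_\phi$ is bi-Lipschitz. It is
homotopic to the identity, and so $\alpha_{\theta,\phi}$ induces $M$ on $K_1$.
\end{proof}

Some questions of regularity remain. For $q\ge3$ and $1<r\le q/2$ we have only
the upper bounds of Proposition~\ref{P-upper}; the restriction $r>q/2$ comes
solely from combining \eqref{E-dom} with Lemma~\ref{L-tail}. For irrational
rotation algebras we do not know whether Corollary~\ref{C-simple} holds in class
$C^1$, nor whether its assertion about $\Entp_L$ holds for all bi-Lipschitz
automorphisms.

\begin{thebibliography}{99}

\bibitem{AF}
Alicki, R., and Fannes, M.: Defining quantum dynamical entropy.
Lett.\ Math.\ Phys.\ {\bf 32}, 75--82 (1994)

\bibitem{And}
Anderson, R. F. V.: The Weyl functional calculus.
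J. Funct.\ Anal.\ {\bf 4}, 240--267 (1969)

\bibitem{AFTA}
Andries, J., Fannes, M., Tuyls, P., and Alicki, R.: The dynamical entropy of the
quantum Arnold cat map. Lett.\ Math.\ Phys.\ {\bf 35}, 375--383 (1995)

\bibitem{AK}
Anosov, D. V., and Katok, A. B.: New examples in smooth ergodic theory. Ergodic
diffeomorphisms. Trans.\ Moscow Math.\ Soc.\ {\bf 23}, 1--35 (1970)

\bibitem{Boc}
Bochi, J.: Genericity of zero Lyapunov exponents.
Ergod.\ Th.\ Dynam.\ Sys.\ {\bf 22}, 1667--1696 (2002)

\bibitem{BEJ}
Bratteli, O., Elliott, G. A., and Jorgensen, P. E. T.: Decomposition of
unbounded derivations into invariant and approximately inner parts.
J. Reine Angew.\ Math.\ {\bf 346}, 166--193 (1984)

\bibitem{BK}
Brin, M., and Katok, A.: On local entropy. In: {\it Geometric Dynamics},
Lecture Notes in Math., vol.\ 1007, pp.\ 30--38. Berlin: Springer, 1983

\bibitem{CJ}
Chattopadhyay, A., and Joardar, S.: Metric dimension and product entropy of
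group $C^*$-algebras. arXiv:2603.13936 (2026)

\bibitem{Ell}
Elliott, G. A.: The diffeomorphism group of the irrational rotation
$C^*$-algebra. C. R. Math.\ Rep.\ Acad.\ Sci.\ Canada {\bf 8}, 329--334 (1986)

\bibitem{Har}
Harris, L. A.: Bounded symmetric homogeneous domains in infinite dimensional
spaces. In: {\it Proceedings on Infinite Dimensional Holomorphy}, Lecture Notes
in Math., vol.\ 364, pp.\ 13--40. Berlin: Springer, 1974

\bibitem{Kerr}
Kerr, D.: Dimension and dynamical entropy for metrized $C^*$-algebras.
arXiv:math/0211043 (2002)

\bibitem{KL}
Kerr, D., and Li, H.: Positive Voiculescu--Brown entropy in noncommutative toral
automorphisms. arXiv:math/0303090 (2003)

\bibitem{Kod}
Kodaka, K.: A diffeomorphism of an irrational rotation $C^*$-algebra by a
non-generic rotation. J. Operator Theory {\bf 23}, 73--79 (1990)

\bibitem{PV}
Pimsner, M., and Voiculescu, D.: Exact sequences for $K$-groups and Ext-groups
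of certain cross-product $C^*$-algebras. J. Operator Theory {\bf 4}, 93--118
(1980)

\bibitem{Rie}
Rieffel, M. A.: Metrics on states from actions of compact groups.
Doc.\ Math.\ {\bf 3}, 215--229 (1998)

\bibitem{Rue}
Ruelle, D.: An inequality for the entropy of differentiable maps.
Bol.\ Soc.\ Brasil.\ Mat.\ {\bf 9}, 83--87 (1978)

\bibitem{Voi}
Voiculescu, D.: Dynamical approximation entropies and topological entropy in
operator algebras. Commun.\ Math.\ Phys.\ {\bf 170}, 249--281 (1995)

\end{thebibliography}
\end{document}
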